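\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{rk}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}\newcommand{\KK}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cA}{\mathcal{A}}
\newcommand{\sF}{\mathscr{F}}\newcommand{\Tb}{\overline{T}}
\newcommand{\p}{\mathfrak{p}}\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}\newcommand{\n}{\mathfrak{n}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fP}{\mathfrak{P}}
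\newcommand{\RG}{\mathrm{R}\Gamma}\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fitt}{Fitt}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Det}{Det}

\title{On Euler systems and determinants of Selmer complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Bullach and Burns on Euler systems for Nekov\'a\v{r}--Selmer complexes. A Kolyvagin system is written as a single polynomial and is compared with a vector of maximal minors by Cramer's rule. No derivative operators, core vertices or Stark systems are needed. The exponent in the error term becomes one, and several hypotheses disappear. Two items of the printed statement are taken in the form in which the original proof uses them, and we show that for one of them this is unavoidable.
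\end{abstract}

\tableofcontents

\section{Introduction}

\noindent{\sffamily\bfseries Background and main result}\quad
Kolyvagin devised Euler systems in order to bound Selmer groups. In the treatment of Mazur and Rubin \cite{MR}, extended to higher rank and Gorenstein coefficients by Burns, Sakamoto and Sano \cite{BSS}, one turns an Euler system into a Kolyvagin system and then proves the latter to be rigid by walking along a graph of `core vertices'. Bullach and Burns \cite{BB} have carried this theory over to Selmer complexes, allowing trivial zeros modulo $p$, in whose presence core vertices need not exist.

Their main theorem \cite[\S4.3]{BB} underlies all of their applications to Kato's generalised Iwasawa main conjecture. It compares the bottom class $c_k$ of an Euler system with the image of a canonical map $\vartheta$ defined on the determinant of the Selmer complex. The assertion is that $xy^Nc_k\in y^N\im(\vartheta)_\p$ for some $N$, for suitable primes $\p$ of the coefficient ring, and for all $x,y$ in a Fitting ideal of a module $X$ of local terms.

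The proof in \cite[\S\S5--7]{BB} constructs Kolyvagin derivatives inside Selmer complexes, bounds the lengths of paths between `relative core vertices', controls a sequence of Tate--Shafarevich modules, and passes through Stark systems to a limit. Sakamoto and Kurihara \cite[\S5]{SK} have since given an argument inspired by it for Iwasawa algebras. We know of no other proof in the generality of \cite{BB}. The one given here takes only definitions from that article, and yields slightly more.

\begin{thmintro}
The main theorem of \cite{BB} holds with $N=1$. It needs neither the $p$-adic analyticity hypothesis of \cite{BB}, nor the restriction to representations of rank one when $p=2$, nor any extra hypothesis when $p=3$.
\end{thmintro}

The precise statement is Theorem \ref{main}. It differs from the printed statement in two further respects, in each of which we follow what the proof in \cite{BB} actually uses (see Remark \ref{readings}).
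\begin{itemize}
\item[$\circ$] The coinvariants of the auxiliary element $\tau$ are assumed to be free of rank one, and not only residually one-dimensional. We prove nothing under the residual condition alone.
\item[$\circ$] The module $X$ is the one that occurs in global duality. Where the printed formula gives a different module, the printed statement can be false.
\end{itemize}
Neither point affects the applications in \cite{BB}.

\medskip
\noindent{\sffamily\bfseries The method and its antecedents}\quad
Let $\q_1,\dots,\q_\nu$ be Kolyvagin primes, with singular and finite coordinates $\partial_j$ and $\psi_j$ on their local cohomology. The axioms for a Kolyvagin system $(\kappa_I)_{I\subseteq\{1,\dots,\nu\}}$ say exactly that the polynomial $\kappa=\sum_I\kappa_I\prod_{j\in I}s_j$ is killed by each $\partial_j-s_j\psi_j$. We use this in two ways.

Firstly, let $1+t_j$ generate inertia at $\q_j$ and let $e_j$ be the Euler factor. The norm relations express an Euler system class as a form that is linear in each pair $(t_j,e_j)$, and the local cochain complex shows that $e_j\partial_j-t_j\psi_j$ kills it. Replacing $t_j/e_j$ by $s_j$ produces $\kappa$, with all of its relations at once.

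Secondly, $\kappa$ solves a system of linear equations with polynomial coefficients. A dimension count shows that, away from the local terms, this system degenerates only in codimension two. Cramer's rule then makes $\kappa$ a multiple of the vector of maximal minors, and the theorem follows on setting $s=0$.

Several ingredients are borrowed. Expanding Euler system classes in powers of an augmentation ideal goes back to Darmon \cite{Da}, and Lemma \ref{expansion} is close to Rubin's description of the universal Euler system \cite[Ch.~4]{Ru}. A $\Z_p$-extension is used to cancel Euler factors as in the congruence relations of Kato \cite{Ka} and Rubin. Lemma \ref{cebotarev} is a variant of \cite[Prop.~3.6.1]{MR}, and the count in Lemma \ref{generic} is the usual one for Eisenbud's $1$-generic matrices \cite{Ei}. The final compactness step is Taylor--Wiles patching, applied to Kolyvagin systems by Sweeting \cite{Sw} and then in \cite{LZ,An}. The case $p=3$ of the Mazur--Rubin theory is due to Sakamoto \cite{Sa}.

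Closest in spirit is work of Xu \cite{Xu}, who credits the technique to Fan and Wan and to a manuscript of OpenAI. He bounds an Euler system by the maximal minors of a generic tame twist of the cohomology complex, and needs no element $\tau$. That argument takes place over a discrete valuation ring in which the Euler factors are units, whereas here the Euler factors vanish and the coefficient ring is general.

\medskip
\noindent{\sffamily\bfseries Overview of contents}\quad
The algebra is collected in \S\ref{algebra}, and the theorem is stated in \S\ref{statement}. We construct $\kappa$ in \S\ref{koly1}, choose the primes in \S\ref{koly2}, and complete the proof in \S\ref{final}.

\section{Algebraic preliminaries}\label{algebra}

Rings are commutative and Noetherian, $M^*$ is the linear dual of $M$, and tensor products of complexes are derived. We put $[\nu]=\{1,\dots,\nu\}$ and $s=(s_1,\dots,s_\nu)$. For $I\subseteq[\nu]$ we put $s_I=\prod_{j\in I}s_j$, and similarly for other letters.

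\subsection{Exterior biduals and Cramer's rule}\label{biduals}

A `two-term complex' over a ring $A$ is a complex $C=[P\xrightarrow{\phi}Q]$ of finite free modules in degrees one and two. Its `rows' are the elements of $\phi^*(Q^*)\subseteq P^*$. Writing $\ctr$ for contraction, we set, for $r\ge1$,
\[
Z^r(C)=\{c\in\ext^rP:\ \rho\ctr c=0\text{ for every row }\rho\}=(\ext^r\coker\phi^*)^*.
\]
Since $\coker\phi^*=\Hom_{D(A)}(C,A[-1])$, both $Z^r(C)$ and contraction by elements of this group are functorial in the derived category. There are also evident base change maps $Z^r(C)\to Z^r(C\otimes A')$.

If $A$ is Gorenstein, then $Z^r(C)$ is the exterior bidual $\bigcap^rH^1(C)=(\ext^rH^1(C)^*)^*$. Indeed, $\coker\phi^*\to H^1(C)^*$ has kernel $\Ext^1_A(H^2(C),A)$ and cokernel $\Ext_A^2(H^2(C),A)$. It is thus bijective in codimension zero and surjective in codimension one, so that the dual of its $r$-th exterior power is bijective.

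Suppose that $\rank P=\rank Q+r$. Fix bases, let $\rho_1,\dots,\rho_g$ be the rows of the matrix of $\phi$, and define $\theta_\phi\in Z^r(C)$ by
\[
\theta_\phi(\lambda_1\wedge\dots\wedge\lambda_r)=\det(\rho_1,\dots,\rho_g,\lambda_1,\dots,\lambda_r)\qquad(\lambda_i\in P^*).
\]
The values of $\theta_\phi$ form the ideal $\Fitt^0_A(\coker\phi)$ of maximal minors of $\phi$. The next identity is classical (compare \cite[Prop.~2.1]{SK}).

\begin{lem}\label{cramer}
For $c\in Z^r(C)$ and $\lambda\in\ext^rP^*$ one has $\theta_\phi(\lambda)\,c=c(\lambda)\,\theta_\phi$.
\end{lem}

\begin{proof}
For a tuple $a=(a_1,\dots,a_{g+r})$ in $P^*$ and $\mu=\mu_1\wedge\dots\wedge\mu_r$ one has
\[
\det(a)\,\mu=\sum_{i_1<\dots<i_r}\det(a')\,a_{i_1}\wedge\dots\wedge a_{i_r},
\]
where $a'$ is $a$ with $a_{i_1},\dots,a_{i_r}$ replaced by $\mu_1,\dots,\mu_r$. This is a polynomial identity, and it is clear when $a$ is a basis. Take $a=(\rho_1,\dots,\rho_g,\lambda_1,\dots,\lambda_r)$ and apply $c$. Only one term on the right survives, and we get $\theta_\phi(\lambda)c(\mu)=\theta_\phi(\mu)c(\lambda)$.
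\end{proof}

\subsection{Degeneracy in codimension two}

Let $\F$ be a field. We call an ideal of $\F[s]$ `thin' if its zero locus avoids the origin or has dimension at most $\nu-2$ there. A matrix over $\F[s]$ with $\nu$ rows is `thin' if its ideal of $\nu\times\nu$ minors is. Thinness is unaffected by extending $\F$, and by enlarging the ideal it is preserved.

\begin{prop}\label{hartogs}
Let $A$ be a local ring with residue field $\F$, let $[P\xrightarrow{\phi}Q]$ be a two-term complex over $A[s]$ with $\rank P=\rank Q+r$, and let $\kappa$ be an element of its module $Z^r$. Let $\ff\subseteq A$ and $J\subseteq A[s]$ be ideals such that $\ff J\subseteq\Fitt^0(\coker\phi)$ and $J\,\F[s]$ is thin. Then
\[
xy\,\kappa(0)\in yA\,\theta_\phi(0)\qquad\text{for all }x,y\in\ff.
\]
\end{prop}

\begin{proof}
We work over the localisation $\cA$ of $A[s]$ at $(\m_A,s)$, write $\theta=\theta_\phi$, and may assume $y\neq0$. If $J\cA=\cA$, then $x\kappa\in\cA\theta$ by Lemma \ref{cramer}. Otherwise choose $\Delta_1,\Delta_2\in J$ whose images form a regular sequence in the regular local ring $\cA\otimes_A\F$. Under a flat local homomorphism, a sequence that is regular in the closed fibre is regular \cite[Cor.~to Th.~22.5]{Ma}. So $\Delta_1,\Delta_2$ is regular both in $\cA$ and in $\cA/\mathrm{Ann}_A(y)\cA\cong y\cA$.

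Each $x\Delta_i$ is a value of $\theta$, so Lemma \ref{cramer} gives $a_i\in\cA$ with $x\Delta_i\kappa=a_i\theta$. Hence $(\Delta_2a_1-\Delta_1a_2)\theta=0$. As $y\Delta_1$ is also a value of $\theta$, and $\Delta_1$ can be cancelled, we find $\Delta_2\,ya_1=\Delta_1\,ya_2$. Regularity on $y\cA$ gives $ya_1=\Delta_1yb$ for some $b\in\cA$. Therefore $xy\Delta_1\kappa=\Delta_1yb\,\theta$. Cancel $\Delta_1$ and set $s=0$.
\end{proof}

\begin{lem}\label{generic}
Let $V$ be a finite-dimensional $\F$-space and $\partial,\psi\colon V\to\F^\nu$ linear maps. Put $V_0=\ker\partial$, let $W\subseteq\F^\nu$ be the orthogonal complement of $\partial(V)$, and put $d=\dim W$. Suppose that, for each non-zero $w\in W\otimes\overline\F$, the functionals $w_j\psi_j$ with $j\in[\nu]$ span a subspace of $(V_0\otimes\overline\F)^*$ of dimension greater than $d$. Then the matrix $\partial-s\psi=(\partial_j-s_j\psi_j)_{j}$ is thin.
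\end{lem}

\begin{proof}
We may assume $\F=\overline\F$ and $d>0$. Let $E(s)\colon V_0\to W^*$ correspond to the pairing $(a,w)\mapsto\sum_js_jw_j\psi_j(a)$. For fixed $w\ne0$, the points $s$ at which $w$ annihilates the image of $E(s)$ form a linear subspace of dimension at most $\nu-d-1$. Since $\dim\mathbb{P}(W)=d-1$, the locus $Z$ on which $E(s)$ is not surjective has dimension at most $\nu-2$. In suitable bases
\[
\partial-s\psi=\begin{pmatrix}1+O(s)&O(s)\\O(s)&-E(s)\end{pmatrix}.
\]
Up to sign, each non-zero $d\times d$ minor of $E(s)$ is thus the lowest-degree part of a maximal minor of $\partial-s\psi$. So the tangent cone at the origin of the degeneracy locus lies in $Z$.
\end{proof}

\subsection{Group rings}

\begin{lem}\label{expansion}
Let $G$ be a product of finite cyclic groups with generators $1+t_1,\dots,1+t_\nu$. Let $N$ be a free module over a group ring $\Lambda[G]$, and let $e_1,\dots,e_\nu\in\Lambda[G]$. For $I\subseteq[\nu]$ put $N_I=N/(t_j:j\notin I)N$. Suppose that elements $c_I\in N_I$ are given such that $c_I$ maps to $e_jc_{I\setminus\{j\}}$ whenever $j\in I$. Then there are $b_J\in N$ such that, for every $I$,
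\[
c_I=\sum_{J\subseteq I}t_J\,e_{I\setminus J}\,b_J\quad\text{in }N_I.
\]
\end{lem}

\begin{proof}
We construct $b_I$ by induction on $|I|$. By the inductive hypothesis, the difference $c_I-\sum_{J\subsetneq I}t_Je_{I\setminus J}b_J$ vanishes modulo $t_j$ for each $j\in I$. It therefore lies in $\bigcap_{j\in I}t_jN_I=t_IN_I$.
\end{proof}

Now let $A$ be a finite local ring with residue field $\F$ of characteristic $p$, and let $\Gamma\cong\Z_p^a$. Put
\[
B_\infty=A[[\Gamma]][t_1,\dots,t_\nu]/(t_1^3,\dots,t_\nu^3),
\]
and define $B_m$ in the same way with $\Gamma/\Gamma^{p^m}$ in place of $\Gamma$. Let $\epsilon$ be the augmentation to $A$, with $\epsilon(t_j)=0$. The next lemma says that, in low degrees, the $t_j$ and the Euler factors behave like independent variables.

\begin{lem}\label{independence}
Let $e_1,\dots,e_\nu\in B_\infty$ lie in $\ker\epsilon$ and have non-zero images in $B_\infty/(\m_A,t)=\F[[\Gamma]]$. Then the following holds for all large $m$. If $d\in\{1,2\}^\nu$ and elements $f_\alpha$ of a free $B_m$-module $N$ satisfy
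\[
\sum_{0\le\alpha\le d}t^\alpha e^{d-\alpha}f_\alpha=0,
\]
then every $f_\alpha$ lies in $(\ker\epsilon)N$.
\end{lem}

\begin{proof}
We may take $N=B_m$. Since $B_\infty$ is compact, counterexamples for infinitely many $m$ would give one over $B_\infty$. So it suffices to treat a relation in $B_\infty$.

Put $B'=A[[\Gamma]][s]/(s_1^3,\dots,s_\nu^3)$. Define $A[[\Gamma]]$-algebra maps $\beta_i\colon B_\infty\to B'$ by $\beta_0(t_j)=0$ and $\beta_{i+1}(t_j)=s_j\beta_i(e_j)$. By induction, $\beta_{i+1}\equiv\beta_i$ modulo $(s)^{i+1}$. The sequence therefore stabilises at a map $\beta$ with
\[
\beta(t_j)=s_j\beta(e_j).
\]
The ring $B'$ has a finite filtration by ideals with quotients $\F[[\Gamma]]$, and $\beta(e_j)$ acts injectively on each of these. Hence we may apply $\beta$ to the relation and cancel $\beta(e)^d$, obtaining $\sum s^\alpha\beta(f_\alpha)=0$.

Let $\epsilon'\colon B'\to A[s]/(s_1^3,\dots,s_\nu^3)$ send $\Gamma$ to $1$. As $\epsilon(e_j)=0$, induction gives $\epsilon'\beta_i=\epsilon$ for all $i$. Thus $\sum s^\alpha\epsilon(f_\alpha)=0$, and so every $\epsilon(f_\alpha)$ vanishes.
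\end{proof}

\section{Selmer complexes and Euler systems}\label{statement}

\subsection{Selmer complexes}

The setting is that of \cite[\S4]{BB}. Let $p$ be a prime and $k$ a number field, totally imaginary if $p=2$. Let $\varrho\colon\cR\to R$ be a local homomorphism of complete local Gorenstein rings with finite residue fields $\KK$ and $\kk$ of characteristic $p$. It is given as a limit of maps $\cR_n\to R_n$ of finite quotients, with $\cR_0=\KK$ and $R_0=\kk$. Let $\cT$ be a finite free $\cR$-module with a continuous, finitely ramified action of $G_k$. Put $\cT_n=\cT\otimes\cR_n$ and $\Tb=\cT\otimes\kk$.

A `Nekov\'a\v{r} structure' $\sF$ on $\cT$ has two parts. The first is a finite set $S$ of places, containing those above $p\infty$ and those where $\cT$ ramifies. The second is a morphism $\iota_v\colon U_v\to\RG(k_v,\cT)$ from a perfect complex, for each $v$ in the set $S_f$ of finite places in $S$. Archimedean places are always relaxed. The Selmer complex $C$ of $\sF$ is the mapping fibre of
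\[
\RG(G_{k,S},\cT)\oplus\bigoplus_{v\in S_f}U_v\longrightarrow\bigoplus_{v\in S_f}\RG(k_v,\cT).
\]
We write $C_c$ for the complex obtained when all $U_v$ are zero. For a finite set $\Sigma$ of primes, $\sF^\Sigma$ is obtained by adding to $S$ each $\q\in\Sigma\setminus S$ with $U_\q=\RG(k_\q,\cT)$, and $C^\Sigma$ is its Selmer complex.

We use the following standard facts (see \cite{Ne}, \cite[Prop.~1.6.5]{FK} and \cite[Ch.~VIII]{NSW}). These complexes are perfect and commute with change of coefficient ring. There are exact triangles
\begin{gather}
C_c\to C\to\bigoplus_{v\in S_f}U_v\to,\label{tri1}\\
C\to C^\Sigma\to\bigoplus_{\q\in\Sigma\setminus S}\RG_{/f}(k_\q,\cT)\to,\label{tri2}
\end{gather}
where $\RG_{/f}$ is the cone of inflation from unramified cohomology. Poitou--Tate duality gives
\begin{equation}\label{PT}
H^i(C_c\otimes\kk)\cong H^{3-i}(G_{k,S},\Tb^*(1))^*,
\end{equation}
and the boundary maps from local cohomology are dual to localisation.

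Fix an abelian pro-$p$ extension $\cK/k$ that is split at the archimedean places, and a finite set $S_0$ of places containing those above $p\infty$. For $K\subseteq\cK$ finite over $k$, put $\cG_K=\Gal(K/k)$ and $\cT_K=\cT\otimes\cR[\cG_K]$, on which $g\in G_k$ acts as $g\otimes\bar g^{-1}$. We are given structures $\sF_K$ on $\cT_K$, with Selmer complexes $C_K$, such that
\[
\sF_L\otimes\cR[\cG_K]=\sF_K^{S_{\rm ram}(L/k)}\qquad\text{for }K\subseteq L.
\]
As in \cite{BB}, the resulting maps of Selmer complexes are understood to be natural, in particular in towers. From now on $\sF=\sF_k$ and $C=C_k$.

\subsection{Hypotheses}

Let $k(\q)$ and $k(1)$ be the maximal $p$-extensions of $k$ in the ray class field modulo $\q$ and in the Hilbert class field. Put $l(n)=\max(|\cR_n|,|R_n|)$ and $k_n=k(1)(\mu_{l(n)},(\mathcal O_k^\times)^{1/l(n)})$. Let $L_n$ be the compositum of $k_n$ with the $n$-th term of a fixed chain of finite Galois extensions of $k$ that trivialise the $\cT_n$. Put $k_\infty=\bigcup k_n$ and $L_\infty=\bigcup L_n$. Given $\tau\in G_{k_\infty}$, let $\cQ_n$ be the set of primes outside $S_0\cup S_{\rm ram}(\cT)$ whose Frobenius in $\Gal(L_n/k)$ is conjugate to $\tau$.

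Let $V_n\subseteq H^1(G_{k,S},\Tb)$ be the Selmer group whose local condition at $v\in S_f$ is the image of $H^1(U_v\otimes R_n)\to H^1(k_v,\Tb)$. Let $W_n\subseteq H^1(G_{k,S},\Tb^*(1))$ be the dual Selmer group. For either group, $\Sha_j(-)$ denotes the subgroup of classes that are locally trivial at every prime in $\cQ_j$.

\begin{hyp}\label{hyps}\
\begin{itemize}
\item[(H1)] The $\kk[G_k]$-module $\Tb$ is irreducible.
\item[(H2)] The element $\tau\in G_{k_\infty}$ satisfies $\cT/(\tau-1)\cT\cong\cR$.
\item[(H3)] $H^1(L_\infty/k,\Tb^*(1))=0$.
\item[(H4)] If $p=2$, then $\Tb$ and $\Tb^*(1)$ have no common non-zero $\Z_p[G_k]$-subquotient.
\item[(H5)] Each $U_v\otimes\KK$ has cohomology only in degrees $0,1,2$. The map $H^0(\iota_v\otimes\KK)$ is injective for all $v\in S_f$, and is zero for at least one.
\item[(H6)] For each $n$ there is $j\ge n$ with $\dim_\kk V_n/\Sha_j(V_n)>\dim_\kk W_n/\Sha_j(W_n)$.
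\item[(H7)] The ring $\cR$ is infinite. The field $\cK$ contains $k(\q)$ for all $\q\in\cQ_0$, and a $\Z_p$-power extension $k^\circ$ of $k$ in which no finite place splits completely.
\end{itemize}
\end{hyp}

With (H2) read as in Remark \ref{readings}, all of this is assumed in \cite[\S4.2]{BB}. Condition (H6) is the core rank hypothesis made there. The infinitude of $\cR$ follows from the assumption there that $\Frob_\q-1$, which is not surjective on $\cT$, is injective for $\q\in\cQ_0$.

\begin{lem}\label{twoterm}
One has $H^0(k,\Tb^*(1))=0$. Each complex $C_K$ and $C_K^\Sigma$ is isomorphic to a two-term complex, and $H^2(C)\to\bigoplus_{v\in S_f}H^2(U_v)$ is surjective.
\end{lem}

\begin{proof}
If $H^0(k,\Tb^*(1))\ne0$, then $\Tb^*(1)$ is trivial by (H1), and the cyclotomic $\Z_p$-extension contradicts (H3). So, by \eqref{PT}, $C_c$ has no cohomology above degree two, even after enlarging $S$. The last claim now follows from \eqref{tri1}.

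The ring $\cR[\cG_K]$ is local, and the reduction of $C_K^\Sigma$ to $\kk$ is $C^{\Sigma'}\otimes\kk$ for some $\Sigma'$. By \eqref{tri1} and (H5) this has no cohomology above degree two, and by (H5) it has none below degree one. Take a minimal resolution.
\end{proof}

\subsection{Statement of the main result}

For $v\notin S_0$ put $\Eul_v(z)=\det(1-\Frob_v^{-1}z\mid\cT^*(1)^{I_v})$. An `Euler system of rank $r$' is a family of elements $c_K\in\bigcap^rH^1(C_K)=Z^r(C_K)$ with the following property. For $K\subseteq L$, the images of
\[
c_L\qquad\text{and}\qquad\Big(\prod_v\Eul_v(\Frob_v^{-1})\Big)c_K
\]
in $Z^r(C_L\otimes\cR[\cG_K])$ agree, where $v$ runs over the places outside $S_0$ that ramify in $L$ but not in $K$. This is the definition of \cite[\S4.1]{BB}, once coinvariants of free modules are identified with invariants by the norm.

Fix a two-term model $C=[P\xrightarrow{\phi}Q]$, and put
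\[
Y_\infty=\bigoplus_{v\mid\infty}H^0(k_v,\cT^*(1))^*,\qquad X_f=\bigoplus_{v\in S_f}H^2(U_v),\qquad X=X_f\oplus Y_\infty.
\]
The complex $C(\sF)$ of \cite{BB} is the shifted dual of the dual Selmer complex, the latter being taken strict at the archimedean places. Global duality \cite[Th.~6.3.4]{Ne} gives a triangle $C[1]\to C(\sF)\to Y_\infty[-1]\to$. This splits because $Y_\infty$ is free and $H^3(C)=0$.

Let $Y$ be a free quotient of $Y_\infty$ of rank $r_Y$, with kernel $Y'$. Put
\[
r=r_Y+\chi(C(\sF))=\rank P-\rank Q-\rank Y'.
\]
For $r>0$, the map $\vartheta\colon\Det_\cR(C(\sF))\to\bigcap^rH^1(C)$ of \cite{BB} sends a basis, by definition, to a unit multiple of $\theta_{(\phi,0)}$, where $(\phi,0)\colon P\to Q\oplus Y'$.

\begin{thm}\label{main}
Assume Hypotheses \ref{hyps} and that $r>0$. Let $\fP$ be a prime of $R$ with $\Tor_1^\cR(X,R)_\fP=0$, and put $\p=\varrho^{-1}(\fP)$. Then, for every Euler system $c$ of rank $r$ and all $x,y\in\Fitt^{r_Y}_\cR(X)$, one has
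\[
xy\,(c_k)_\p\in y\cdot\vartheta(\Det_\cR(C(\sF)))_\p.
\]
\end{thm}

In \cite{BB} the prime $\p$ is required to make $\cR_\p\to R_\p$ non-zero and surjective, and to satisfy $\Fitt^0_R(\Tor_1^\cR(X,R))_\p=R_\p$. Then $R_\p$ is local and the Tor group vanishes over it. So Theorem \ref{main} applies with $\fP$ the preimage of the maximal ideal of $R_\p$, and gives the conclusion of \cite{BB} for every $N\ge1$.

\begin{rk}\label{readings}
(i) The hypothesis on $\tau$ is printed in \cite[\S4.2]{BB} as $\dim_\KK\cT_0/(\tau-1)\cT_0=1$. From \cite[\S5.1]{BB} onwards it is invoked as an isomorphism $\cT_n/(\tau-1)\cT_n\cong\cR_n$ for all $n$, which is (H2). This is the usual condition of \cite{MR,BSS}. It does not follow formally from the residual one, and both proofs need it. It holds in the applications in \cite{BB}, where $\tau$ acts trivially in rank one or unipotently in rank two.

(ii) In the proof of \cite{BB}, the module $X$ enters as the quotient of $H^1(C(\sF))$ by the Matlis dual of the dual Selmer group. By \eqref{tri1} and duality, that quotient is our $X$. The formula printed in \cite[\S3.4]{BB} amounts instead to $Y_\infty\oplus\bigoplus_v\im H^2(\iota_v)$. The two agree whenever all $H^2(\iota_v)$ are injective. This covers the relaxed and $\Sigma$-modified structures used in all the applications.

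In general the printed module cannot be used. Suppose that $U_v=0$ at some $v$, and let $a\in\p$ be a non-zero-divisor. In every $\sF_K$, replace $U_v$ by the two-term complex $\cR[\cG_K]\xrightarrow{a^m}\cR[\cG_K]$, with $\iota_v=0$. This changes neither the hypotheses, nor the Euler systems, nor the printed module, but it multiplies $\im(\vartheta)$ by $a^m$. Since $m$ is arbitrary, the printed statement would force $(c_k)_\p=0$ whenever its Fitting ideal is not contained in $\p$. That is false for Kato's Euler system, for instance.
\end{rk}

\section{Kolyvagin systems I: the polynomial of an Euler system}\label{koly1}

\subsection{The local complex}

\begin{lem}\label{local}
Let $\q\nmid p$ be a prime of norm $q$, $B$ a finite local ring of residue characteristic $p$, and $M$ a finite free $B$-module with an action of $G_{k_\q}$. Suppose that inertia acts through its quotient $\Z_p(1)$, and that a generator $\sigma$ acts as a scalar $1+t$ with $\sum_{i=0}^{q-1}(1+t)^i=1$. Let $F$ be a Frobenius lift such that $M/(F-1)M$ is cyclic, and put $e=\det(1-F\mid M)$. Then
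\[
\RG(k_\q,M)\cong\big[B\xrightarrow{(e,\,t)}B^2\xrightarrow{(t,\,-e)}B\big]
\]
in degrees $0,1,2$. Modulo $t$, the unramified complex is the subcomplex $[B\xrightarrow{e}B\oplus0]$.
\end{lem}

\begin{proof}
We may replace $G_{k_\q}$ by its quotient $\Z_p(1)\rtimes\widehat\Z$, which is generated by $\sigma$ and $F$ with the relation $F\sigma F^{-1}=\sigma^q$. Its cohomology is computed by the usual complex $M\to M^2\to M$, with maps $(F-1,\sigma-1)$ and $(\sigma^q-1,\sum_{i<q}\sigma^i-F)$. Under our assumptions the second map is $(t,1-F)$. So the complex is the tensor product of $[M\xrightarrow{F-1}M]$ and $[B\xrightarrow{t}B]$. As $F-1$ has cyclic cokernel, it is equivalent to $\mathrm{diag}(1,\dots,1,e)$, and so the first factor is homotopy equivalent to $[B\xrightarrow{e}B]$.
\end{proof}

For each $n$, fix $n'\ge n$ with $l(n')>|\cR_n|$, and put $\cP_n=\cQ_{n'}\setminus S$. Let $\q\in\cP_n$. Then $\q$ splits completely in $k(1)$. By class field theory \cite[Lem.~4.1.2]{Ru}, the group $G_\q=\Gal(k(\q)/k(1))$ is cyclic and is the inertia group at $\q$. Both $|G_\q|$ and $\mathrm N\q-1$ are divisible by $p|\cR_n|$.

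For $M=\cT_n$ one has $t=0$, and $e=0$ by (H2). Lemma \ref{local} thus gives an isomorphism
\[
\RG(k_\q,\cT_n)\cong\cR_n\oplus\cR_n^2[-1]\oplus\cR_n[-2]
\]
under which the unramified complex is $\cR_n\oplus(\cR_n\oplus0)[-1]$. We call the two components $(\psi,\partial)$ in degree one of any such isomorphism `coordinates at $\q$'. In particular $\RG_{/f}(k_\q,\cT_n)\cong\cR_n[-1]\oplus\cR_n[-2]$, with first component $\partial$.

\subsection{The construction}

Let $\n=\{\q_1,\dots,\q_\nu\}\subset\cP_n$ be non-empty, and put $C_n^\n=C^\n\otimes\cR_n$. Composed with localisation, coordinates at $\q_j$ give morphisms $\psi_j,\partial_j\colon C_n^\n\to\cR_n[-1]$.

\begin{thm}\label{derivative}
Let $c$ be an Euler system of rank $r$. There are coordinates at the $\q_j$ and a polynomial $\kappa=\sum_{I\subseteq[\nu]}s_I\kappa_I$, with all $\kappa_I\in Z^r(C_n^\n)$, such that $\kappa(0)$ is the image of $c_k$ and
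\[
(\partial_j-s_j\psi_j)\ctr\kappa=0\qquad\text{for all }j\in[\nu].
\]
\end{thm}

\begin{proof}
Put $\Gamma=\Gal(k^\circ k(1)/k(1))$ and $G=\prod_jG_{\q_j}$. By considering ramification, the compositum of $k^\circ$ and the $k(\q_j)$ has Galois group $\Gamma\times G$ over $k(1)$. Choose a tame generator $\sigma_j$ and a Frobenius lift $F_j$ at $\q_j$. Their images $\bar\sigma_j$ and $\bar F_j$ lie in $\Gamma\times G$. Put
\[
t_j=\bar\sigma_j^{-1}-1,\qquad e_j=\det(1-F_j\otimes\bar F_j^{-1}\mid\cT_n\otimes\cR_n[[\Gamma\times G]]).
\]
Since $\mathrm N\q_j=1$ in $\cR_n$, the element $e_j$ is $\Eul_{\q_j}(\Frob_{\q_j}^{-1})$ modulo $t_j$.

As $p|\cR_n|$ divides each $|G_{\q_j}|$, the quotient of $\cR_n[[\Gamma\times G]]$ by the $t_j^3$ is the ring $B_\infty$ of Lemma \ref{independence}, with $A=\cR_n$. By (H2) one has $\epsilon(e_j)=0$. The image of $e_j$ in $\KK[[\Gamma]]$ is a non-zero polynomial evaluated at an element of $\Gamma$, and this element is non-trivial by (H7). The image is therefore non-zero. Fix $m$ so large that Lemma \ref{independence} applies.

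For $I\subseteq[\nu]$, let $K_I$ be the extension of $k(1)$ with group $\Gamma/\Gamma^{p^m}\times\prod_{j\in I}G_{\q_j}$, and put $K=K_{[\nu]}$. Choose a two-term model $[P_K\to Q_K]$ of $C_K\otimes\cR_n$. Its base change along the augmentation $\cR_n[\cG_K]\to\cR_n$ is $C_n^\n$. The module $N=\ext^rP_K$ is free over $\cR_n[\Gamma/\Gamma^{p^m}][G]$, and the images of the classes $c_{K_I}$ satisfy the assumption of Lemma \ref{expansion}. Hence
\[
c_K=\sum_It_I\,e_{[\nu]\setminus I}\,b_I\quad\text{in }N,
\]
where $b_\emptyset$ lifts $c_{K_\emptyset}$. Let $\kappa_I$ be the image of $b_I$ under augmentation. Since $K_\emptyset/k$ is unramified outside $p$, the element $\kappa_\emptyset$ is the image of $c_k$.

We now pass to $B=\cR_n[\cG_K]/(t_1^3,\dots,t_\nu^3)$, which is free over $B_m$. Every row $\rho$ kills $c_K$, so
\[
\sum_It_I\,e_{[\nu]\setminus I}\,(\rho\ctr b_I)=0.
\]
By Lemma \ref{independence}, each $\rho\ctr b_I$ vanishes after augmentation. Thus $\kappa_I\in Z^r(C_n^\n)$.

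Finally, with $q=\mathrm N\q_j$, one has $\sum_{i<q}(1+t_j)^i=q+\binom q2t_j+\binom q3t_j^2=1$ in $B$. So Lemma \ref{local} applies to $\cT\otimes B$ at $\q_j$. Represent localisation by a chain map from $[P_K\to Q_K]\otimes B$ to the complex of that lemma, and let $(\tilde\psi_j,\tilde\partial_j)$ be its component in degree one. After augmentation this gives coordinates $(\psi_j,\partial_j)$. The chain map condition shows that $e_j\tilde\partial_j-t_j\tilde\psi_j$ is a row, whence
\[
(e_j\tilde\partial_j-t_j\tilde\psi_j)\ctr\sum_It_I\,e_{[\nu]\setminus I}\,b_I=0.
\]
This relation has degree two in $(t_j,e_j)$ and degree one in each other pair. By Lemma \ref{independence}, its coefficients vanish after augmentation. These are precisely the coefficients of $(\partial_j-s_j\psi_j)\ctr\kappa$.
\end{proof}

\section{Kolyvagin systems II: the choice of primes}\label{koly2}

\subsection{The Cebotarev density theorem}

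Put $\cH=H^1(G_{k,S},\Tb)$ and $\cH'=H^1(G_{k,S},\Tb^*(1))$. These groups are finite. By (H2) we may identify the $\tau$-coinvariants of both $\Tb$ and $\Tb^*(1)$ with $\kk$. For $g\in G_{L_0}$ we then obtain functionals
\[
\ev_g(a)=a(\tau g)=a(\tau)+a(g)\pmod{\tau-1}
\]
on $\cH$ and on $\cH'$. If $\q\notin S$ has Frobenius $\tau g$, then $\ev_g$ is localisation to the line $H^1_f(k_\q,-)$. Fix $g_1,\dots,g_\nu\in G_{L_\infty}$ that realise every pair $(\ev_g|_\cH,\ev_g|_{\cH'})$ with $g\in G_{L_\infty}$, and put $\Sha=\bigcap_j\ker(\ev_{g_j}|_\cH)$.

\begin{lem}\label{cebotarev}\
\begin{itemize}
\item[(i)] The $\ev_{g_j}$ have no common non-zero kernel in $\cH'$.
\item[(ii)] Let $a\in\cH\otimes\overline\kk$ lie outside $\Sha\otimes\overline\kk$, and let $w\in\cH'\otimes\overline\kk$ be non-zero. Then $\ev_{g_j}(a)\ev_{g_j}(w)\ne0$ for some $j$.
\item[(iii)] For all large $n$ one has $\dim V_n/(V_n\cap\Sha)>\dim W_n$.
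\end{itemize}
\end{lem}

\begin{proof}
(i) If $w$ lies in the common kernel, then $w(G_{L_\infty})$ spans a $G_k$-stable subspace of $(\tau-1)\Tb^*(1)$. This subspace vanishes by (H1), and so $w=0$ by (H3).

(ii) On $G_{L_\infty}$, each of $g\mapsto\ev_g(a)$ and $g\mapsto\ev_g(w)$ is a constant plus a homomorphism. Neither is identically zero, by assumption and by (i). So each zero set is empty or is a coset of index at least $p$. If $p$ is odd, two such sets cannot cover the group. If $p=2$, then (H4) shows that the $G_k$-modules $a(G_{L_\infty})$ and $w(G_{L_\infty})$ have no common non-zero quotient. By Goursat's lemma, $a(g)$ and $w(g)$ can then be chosen independently.

(iii) By compactness, for large $i$ the group $G_{L_i}$ yields the same functionals $\ev_g$ as $G_{L_\infty}$. Also $\cQ_i\cap S$ is empty for large $i$, since $l(i)\to\infty$. For such $i$, Cebotarev's theorem gives $\Sha_i(V_n)=V_n\cap\Sha$ and, by (i), $\Sha_i(W_n)=0$. Now apply (H6).
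\end{proof}

\subsection{The relaxed Selmer complex}

Let $n$ be large. By Cebotarev's theorem, choose distinct primes $\q_1,\dots,\q_\nu\in\cP_n$ such that localisation at $\q_j$ is given by $\ev_{g_j}$ on both $\cH$ and $\cH'$. Note that $\nu$ does not depend on $n$. Put $\n=\{\q_1,\dots,\q_\nu\}$ and fix any coordinates at these primes. Let $V_n^\n\subseteq H^1(G_{k,S\cup\n},\Tb)$ be obtained from $V_n$ by relaxing the conditions at $\n$.

\begin{prop}\label{relaxed}\
\begin{itemize}
\item[(i)] The map $H^2(C_n^\n)\to(X_f\otimes\cR_n)\oplus\bigoplus_jH^2(k_{\q_j},\cT_n)$ is bijective.
\item[(ii)] Every element of $V_n^\n$ is the image of an element of $H^1(C^\n\otimes R_n)$.
\item[(iii)] The matrix of $\partial-s\psi$ on $V_n^\n$ is thin.
\end{itemize}
\end{prop}

\begin{proof}
(i) We use \eqref{tri1} for $\sF^\n$, forming $C_c$ with respect to $S\cup\n$. Since $C_c$ has no cohomology above degree two, it suffices to show that
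\[
\bigoplus_jH^1(k_{\q_j},\cT_n)\to H^2(C_c\otimes\cR_n)
\]
is onto. Both sides commute with base change, so this can be checked over $\kk$. There, by \eqref{PT}, the map is dual to localisation from $H^1(G_{k,S\cup\n},\Tb^*(1))$ to $\bigoplus_jH^1(k_{\q_j},\Tb^*(1))$. A class in the kernel of the latter is unramified at $\n$, and so vanishes by Lemma \ref{cebotarev}(i).

(ii) Put $C'=C^\n\otimes R_n$ and $U'=\bigoplus_{v\in S_f\cup\n}U_v\otimes R_n$. Neither has cohomology above degree two. For any such complex $E$, truncation gives a natural exact sequence
\[
H^1(E)\to H^1(E\otimes\kk)\to\Tor_1^{R_n}(H^2(E),\kk).
\]
By (i), the map $C'\to U'$ is bijective on $H^2$. So a class in $H^1(C'\otimes\kk)$ lifts to $H^1(C')$ as soon as its image in $H^1(U'\otimes\kk)$ lifts to $H^1(U')$.

Let $a\in V_n^\n$. Its localisations are the images of some $u\in H^1(U')$. This holds on $S_f$ by the definition of $V_n$, and on $\n$ by Lemma \ref{local}. By the definition of the Selmer complex, $a$ and the reduction of $u$ come from a single class in $H^1(C'\otimes\kk)$. This class lifts, as required.

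(iii) We apply Lemma \ref{generic} with $V=V_n^\n$, so that $V_0=V_n$. By Poitou--Tate duality (in the form of \cite[Th.~2.3.4]{MR}), the orthogonal complement $W$ of $\partial(V)$ is the image of $W_n$ in $\bigoplus_jH^1_f(k_{\q_j},\Tb^*(1))$. By Lemma \ref{cebotarev}(i) we may identify $W$ with $W_n$. The $j$-th coordinate on $W$ and the functional $\psi_j$ on $V_n$ are non-zero multiples of $\ev_{g_j}$.

Let $w\in W\otimes\overline\kk$ be non-zero. By Lemma \ref{cebotarev}(ii), the common kernel of the $w_j\psi_j$ on $V_n\otimes\overline\kk$ lies in $(V_n\cap\Sha)\otimes\overline\kk$. By Lemma \ref{cebotarev}(iii), their span thus has dimension greater than $\dim W$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{final}

If $Y'\ne0$, then $\Fitt^{r_Y}_\cR(X)=\Fitt^0_\cR(X_f\oplus Y')=0$ and there is nothing to prove. So we assume $Y'=0$. Then $x$ and $y$ lie in $\ff=\Fitt^0_\cR(X_f)$, and $\im(\vartheta)=\cR\theta_\phi$. Let $\pi\colon Q\to X_f$ be the surjection given by Lemma \ref{twoterm}. Put $\tilde P=P\oplus\cR^\nu$, and let $\partial\colon\tilde P\to\cR^\nu$ be the projection.

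\subsection{Passing to the limit}

For large $n$, take $\n$ as in \S\ref{koly2}, and take the coordinates and the polynomial of Theorem \ref{derivative}. By \eqref{tri2}, the complex $C_n^\n$ is an extension of $\cR_n^\nu[-1]\oplus\cR_n^\nu[-2]$ by $C\otimes\cR_n$. Hence
\[
C_n^\n\cong[\tilde P\otimes\cR_n\xrightarrow{\Phi}Q\otimes\cR_n]\oplus\cR_n^\nu[-2]
\]
for a map $\Phi$ that extends $\phi$. In this model the map from $C\otimes\cR_n$ is the inclusion, and the $\partial_j$ are the components of $\partial$. Represent the $\psi_j$ by a map $\psi\colon\tilde P\otimes\cR_n\to\cR_n^\nu$. Choose a square matrix $\mu$ over $R_n$ whose columns lie in $\ker(\Phi\otimes R_n)$ and span the image of this kernel in $\tilde P\otimes\kk$. Over $\cR_n$ and $R_n$ we then have the following.
\begin{itemize}
\item[(a)] $\Phi$ extends $\phi$, and $\im\Phi=\ker\pi$.
\item[(b)] The polynomial $\kappa\in(\ext^r\tilde P)[s]$ has degree at most one in each $s_j$, satisfies $\kappa(0)=c_k$, and is killed by the rows of $\Phi$ and of $\partial-s\psi$.
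\item[(c)] $\Phi\mu=0$, and the reduction of $(\partial-s\psi)\mu$ to $\kk[s]$ is thin.
\end{itemize}
Here (a) follows from Proposition \ref{relaxed}(i), (b) from Theorem \ref{derivative}, and (c) from Proposition \ref{relaxed}(ii) and (iii).

The number of entries of $\Phi,\psi,\kappa,\mu$ does not depend on $n$. Lift them to the compact rings $\cR$ and $R$, and pass to a convergent subsequence. The limits satisfy (b) and (c) over $\cR$ and $R$. They also satisfy (a), because submodules of $Q$ are closed. From now on $\Phi,\psi,\kappa,\mu$ denote these limits.

\subsection{The application of Cramer's rule}

Put $M=\ker\Phi$. Let $J\subseteq\cR[s]$ be generated by the determinants of $\partial-s\psi$ on $\nu$-tuples of elements of $M$. Consider the map
\[
\tilde\phi=(\Phi,\partial-s\psi)\colon\tilde P[s]\to(Q\oplus\cR^\nu)[s].
\]
Evaluate $\tilde\phi$ on $\rank Q$ elements of $\tilde P$ and $\nu$ elements of $M$. The resulting matrix is block triangular, and $\coker\Phi=X_f$ by (a). Therefore
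\[
\ff J\subseteq\Fitt^0(\coker\tilde\phi).
\]

We claim that $J$ is thin over the residue field of $\p$. Let $J_\mu\subseteq R[s]$ be the ideal of $\nu\times\nu$ minors of $(\partial-s\psi)\mu$. By (c), it is thin over $\kk$. For a morphism of finite type, the dimension of the fibre at a point cannot decrease under specialisation of the point \cite[Th.~13.1.3]{EGA}. Applying this to the zero locus of $J_\mu$ along the section $s=0$, we see that $J_\mu$ is thin over the residue field of $\fP$.

By (a), the cokernel of $M\otimes R\to\ker(\Phi\otimes R)$ is $\Tor_1^\cR(X_f,R)$, which vanishes at $\fP$. So the columns of $\mu$ are $R_\fP$-linear combinations of elements of $M$, and $J_\mu\subseteq JR_\fP[s]$. Hence $J$ is thin over the residue field of $\fP$, and so also over that of $\p$. This proves the claim.

By (b), Proposition \ref{hartogs} now applies to $\tilde\phi$ and $\kappa$ with $A=\cR_\p$. It gives
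\[
xy\,c_k\in y\,\cR_\p\,\theta_{\tilde\phi}(0)\quad\text{in }\ext^r\tilde P_\p.
\]
At $s=0$ the map $\tilde\phi$ is $(\Phi,\partial)$. Since $\partial$ is the projection to $\cR^\nu$ and $\Phi$ extends $\phi$, one has $\theta_{\tilde\phi}(0)=\pm\theta_\phi$. As $\ext^rP$ is a direct summand of $\ext^r\tilde P$, we conclude that $xy\,c_k\in y\,\cR_\p\theta_\phi=y\im(\vartheta)_\p$. \qed

\end{document}
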